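\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Yuk}{\operatorname{Yuk}}
\newcommand{\kod}{\operatorname{kod}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Rational maps from powers of a curve]{On dominant rational maps from powers\\ and symmetric products of a curve}
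\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the varieties of general type dominated by the $k$-th power of a very general curve $C$ of genus $g\geq k+3$: they are the quotients of the powers of $C$ by permutation groups. In particular, the symmetric product $C^{(k)}$ dominates no other variety of general type. Both statements fail for $g=k+1$. We also treat targets of non-negative Kodaira dimension, and we give an infinitesimal criterion for a very general surface to dominate only ruled surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{section INTRODUCTION}

Given a smooth complex projective variety $X$ of general type, consider the generically finite dominant rational maps $X\dashrightarrow Y$ with $Y$ of general type, up to birational isomorphism of the target. They form the \emph{Iitaka--Severi set} $\mathcal{IS}(X)$. This set is finite by \cite{Ma} and \cite{HM,Ta,Ts}, and $s(X)$ denotes the number of its elements.

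When $X$ has sufficiently general moduli, $\mathcal{IS}(X)$ is expected to contain only the obvious maps. For curves this is classical. For surfaces in $\mathbb{P}^3$ it was proved by Guerra and Pirola \cite{GP} in degree at most $11$, and by Lee and Pirola \cite{LP1} in every degree. Bastianelli and Pirola \cite{BP} proved that $s(C\times D)=1$ for two distinct very general curves of genera $g\geq 7$ and $g'\geq 2$. Lee and Pirola \cite{LP2} extended this to non-ruled targets when $g'\geq 3$, and they obtained the analogous result for the symmetric square of a very general curve of genus $g\geq 10$.

These proofs use Hodge theory to show that the target has geometric genus zero, and then they bound the moduli of such surfaces and of the curves lying on them. The second step relies on the theory of surfaces. In higher dimension, we refer to \cite{LLZ} for results on morphisms from very general hypersurfaces.

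\smallskip
In this paper we deal with the powers $C^k$ and the symmetric products $C^{(k)}$ of a single curve, in arbitrary dimension. Let us say that a dominant rational map $C^k\dashrightarrow Y$ is \emph{standard} if, up to a birational isomorphism of $Y$, it is a composition
\begin{equation*}
C^k\longrightarrow C^j\longrightarrow C^j/H,
\end{equation*}
where the first arrow is the projection on $j\geq 1$ of the factors and $H$ is a subgroup of the symmetric group $\fS_j$. If $j$ is smaller than the genus of $C$, then $C^j/H$ is of general type, as it covers $C^{(j)}$. Our main result is the converse.

\begin{theorem}\label{theorem MAIN}
Let $C$ be a very general curve of genus $g\geq k+3$. Then every dominant rational map from $C^k$ to a positive dimensional variety of general type is standard.
\end{theorem}

\begin{corollary}\label{corollary MAIN}
Let $C$ be a very general curve of genus $g\geq k+3$. Then $s(C^{(k)})=1$, and $s(C^k)$ is the number of subgroups of $\fS_k$.
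\end{corollary}

The bound on the genus is at most one unit away from the optimal one, since both statements are false for $g=k+1\geq 3$ (see Remark \ref{remark THETA}). At the cost of a larger genus, we can weaken the assumption on the target.

\begin{theorem}\label{theorem KODAIRA}
Let $C$ be a very general curve of genus $g$, and let $Y$ be a positive dimensional variety with $\kod(Y)\geq 0$.
\begin{itemize}
\item[(i)] If $g\geq 2k+4$, every dominant rational map $C^k\dashrightarrow Y$ is standard.
\item[(ii)] If $g\geq k+6$, every dominant rational map $C^{(k)}\dashrightarrow Y$ is birational.
\end{itemize}
\end{theorem}

Our argument does not count moduli. It is based on the \emph{Yukawa coupling} of a family of $n$-folds, that is, the pairing between bicanonical forms and $n$-th powers of Kodaira--Spencer classes (cf. \cite{CGGH}). We observe that if a generically finite map $f\colon X\to Y$ deforms with $X$, then the coupling vanishes on the sections of $K_X+f^*K_Y$ with zero trace. On a surface, the Riemann--Roch theorem produces such sections, and we get a criterion which applies to arbitrary families.

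\begin{theorem}\label{theorem SURFACES}
Let $X$ be a very general fibre of a family of surfaces of general type, and assume that the Yukawa coupling is injective on $H^0(X,2K_X)$. Assume moreover that either $q(X)=0$ and $p_g(X)\geq 2$, or the canonical map of $X$ is birational and $\chi(\cO_X)\geq 2$. Then the target of any dominant rational map of degree $N\geq 2$ from $X$ is a ruled surface.
\end{theorem}

For instance, this lowers from $10$ to the optimal value $4$ the genus needed in \cite{LP2} to exclude non-ruled images of $C^{(2)}$ (see Remark \ref{remark SURFACES}).

In higher dimension we construct the sections by degeneration. We let $C$ specialize to a curve of compact type, and we lift bicanonical forms which are concentrated on a single component of the limit of $C^k$. The Yukawa coupling then determines all the components having the same image in the limit of $Y$, and this allows us to show that $Y$ is irregular. We note that rational maps were studied by degeneration also in \cite{BP,Ch}, and that the orders of pluricanonical forms along vertical divisors are the weights of \cite{MN}. The last step is a Gauss map argument, in the style of Andreotti's proof of the Torelli theorem.

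\smallskip
Our method does not decide Theorem \ref{theorem MAIN} for $g=k+2$ (see Remark \ref{remark GAP}). We know no counterexample there, and we expect the following.

\begin{conjecture}
If $C$ is a very general curve of genus $g\geq k+2$, then every dominant rational map from $C^k$ to a positive dimensional non-uniruled variety is standard.
\end{conjecture}

The paper is organized as follows. Section \ref{section PRELIMINARIES} collects preliminary facts. Section \ref{section YUKAWA} concerns the Yukawa coupling, and it contains the proof of Theorem \ref{theorem SURFACES}. In Section \ref{section FORMS} we construct bicanonical forms on degenerating varieties. Theorems \ref{theorem MAIN} and \ref{theorem KODAIRA} are proved in Section \ref{section PROOF}.

\section{Preliminaries}\label{section PRELIMINARIES}

In this section we fix our conventions on families and traces. Then we recall two properties of adjoint line bundles, and we discuss maps from the powers of a curve to its Jacobian.

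\subsection{Notation}
We work over $\CC$, and varieties are irreducible. The Kodaira dimension $\kod(Y)$, the irregularity $q(Y)$ and the geometric genus $p_g(Y)$ are those of a smooth projective model. An \emph{$m$-canonical form} on a variety of dimension $n$ is a rational section of $(\Omega^n)^{\otimes m}$; we always say explicitly when a form is holomorphic.

\subsection{Very general fibres}\label{subsection SPREAD}
A family of varieties is defined over some countable algebraically closed subfield of $\CC$. We fix such a field, and we call a fibre \emph{very general} if it lies over no proper subvariety of the base defined over it.

Let $X$ be a very general fibre of a smooth projective family over a smooth base $B_0$, and let $X\dashrightarrow Y$ be a dominant rational map of degree $N$ to a smooth projective variety. Let $\widetilde{X}\to X$ be a smooth blow-up on which the map becomes a morphism $f\colon \widetilde{X}\to Y$. These data are defined over a finitely generated extension of our field. Hence they are the fibre over a point $b\in B$ of a diagram of smooth projective families
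\begin{equation}\label{equation SPREAD}
\mathcal{X}\longleftarrow\widetilde{\mathcal{X}}\stackrel{f}{\longrightarrow}\mathcal{Y}
\end{equation}
over a variety $B$ dominating $B_0$. After shrinking $B$, the map $B\to B_0$ is smooth, and on every fibre the two arrows have degree $1$ and $N$. Moreover, if $Y$ is of general type, or has $\kod(Y)\geq 0$, we may assume that the same holds for all the fibres of $\mathcal{Y}$.

When $X$ is a power or a symmetric product of a very general curve, $\mathcal{X}$ is obtained from a family of curves $\mathcal{C}\to B$ whose Kodaira--Spencer map is everywhere surjective.

\subsection{Traces}
Let $f\colon X\to Y$ be a surjective morphism of degree $N$ between smooth projective varieties of the same dimension. Summing over the general fibre, one defines the trace $\Tr(s)$ of a rational tensor $s$ on $X$, and $\Tr(f^*s')=Ns'$. The trace of a holomorphic $p$-form is holomorphic, also locally over $Y$.

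We regard $H^0(X,K_X+f^*K_Y)$ as a subspace of $H^0(X,2K_X)$ by means of the Jacobian of $f$. Trivializing $K_Y$ locally, we see that the trace induces
\begin{equation}\label{equation TRACE}
\Tr\colon H^0(X,K_X+f^*K_Y)\longrightarrow H^0(Y,2K_Y),
\end{equation}
and that $\cO_Y(2K_Y)$ is a direct summand of $f_*\cO_X(K_X+f^*K_Y)$.

\subsection{Adjoint line bundles}
We shall use the following consequences of known positivity theorems.

\begin{proposition}\label{proposition ADJOINT}
Let $V$ be a smooth projective variety, and let $L$ be a divisor with $L\sim_{\QQ}\Delta$, where $\Delta\geq 0$ and the pair $(V,\Delta)$ is klt.
\begin{itemize}
\item[(i)] If $\pi\colon V\to D$ is a surjective morphism to a smooth curve, then the vector bundle $\pi_*\cO_V(K_{V/D}+L)$ is nef.
\item[(ii)] Let $a\colon V\to A$ be a morphism to an abelian variety, generically finite onto its image. If $\Delta$ is big, or if $a(V)$ is invariant under only finitely many translations, then $H^0(V,K_V+L)\neq 0$.
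\end{itemize}
\end{proposition}

\begin{proof}
By taking a log resolution and a cyclic covering, one finds that $\cO_V(K_V+L)$ is a direct summand of $h_*\omega_W$, where $W$ is a disjoint union of smooth projective varieties, each mapped by $h$ onto $V$ with finite degree (see \cite[\S 3]{EV}). Thus (i) follows from the semipositivity of the direct image of $\omega_{W/D}$ (see \cite[Theorem III]{V}).

Assume that $\Delta$ is big. Then $L$ is $\QQ$-linearly equivalent to the sum of an ample $\QQ$-divisor and a klt boundary. By Kawamata--Viehweg vanishing, the sheaves $a_*\cO_V(K_V+L)\otimes\alpha$ with $\alpha\in\mathrm{Pic}^0(A)$ have no higher cohomology. If $K_V+L$ had no sections, they would have no cohomology at all. The Fourier--Mukai transform of a non-zero sheaf would then vanish, contrary to \cite{Mu}.

Finally, assume that $a(V)$ has finite stabilizer. By \cite[Theorem 1.1]{CJ}, the sheaf $a_*h_*\omega_W$ is a direct sum of sheaves $p_i^*\mathcal{F}_i\otimes\alpha_i$, where $p_i\colon A\to A_i$ is a quotient abelian variety, $\mathcal{F}_i$ is M-regular and $\alpha_i$ is torsion. As $a_*h_*\omega_W$ is torsion free on $a(V)$, each non-zero summand has support $a(V)$, and hence $\ker p_i$ is finite. So $a_*h_*\omega_W$ is M-regular, and so is its direct summand $a_*\cO_V(K_V+L)$. A non-zero M-regular sheaf has sections after a general twist by $\mathrm{Pic}^0(A)$ (see \cite[Proposition 2.13]{PP}), and therefore after every twist by semicontinuity.
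\end{proof}

\subsection{Sums of points on a very general curve}
Let $C$ be a very general curve of genus $g\geq 3$, embedded in its Jacobian $J$. We recall that $C$ is not hyperelliptic, $J$ is simple and $\mathrm{End}(J)=\mathbb{Z}$. We denote by $\sigma\colon C^j\to C^{(j)}$ the quotient map.

\begin{lemma}\label{lemma GAUSS}
Let $1\leq j\leq g-2$.
\begin{itemize}
\item[(i)] Let $\mu\colon C^j\to J$ be given by $\mu(x)=\sum m_ix_i$, with non-zero integers $m_i$. Then $\sigma$ factors through $C^j\to\mu(C^j)$ as a rational map.
\item[(ii)] The only dominant rational map $C^j\dashrightarrow C^{(j)}$ is $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
For general $x\in C^j$, the projectivized tangent space to $\mu(C^j)$ at $\mu(x)$, translated to the origin, is the span of the points $x_i$ on the canonical curve. Since $j\leq g-2$, the general position theorem \cite[Chapter III]{ACGH} shows that this span contains no further point of the curve. Hence $\mu(x)$ determines $\sigma(x)$, and (i) follows.

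Let $\psi\colon C^j\dashrightarrow C^{(j)}$ be dominant. As $\mathrm{End}(J)=\mathbb{Z}$, its composition with the Abel--Jacobi map is a translate of a map $\mu$ as above; no $m_i$ vanishes because $\psi$ is generically finite. Computing the tangent space to $W_j\subset J$ in two ways, we see that $\psi(x)$ and $\sigma(x)$ have the same span for general $x$. Thus they coincide.
\end{proof}

\section{Yukawa couplings and traces}\label{section YUKAWA}

Let $X$ be the fibre over $b\in B$ of a smooth projective family of $n$-folds, with Kodaira--Spencer map $\rho_X\colon T_bB\to H^1(X,T_X)$. For $\xi\in T_bB$, cup product and wedge product give a class $\rho_X(\xi)^n\in H^n(X,-K_X)$. The \emph{Yukawa coupling} is the linear map
\begin{equation*}
\Yuk_X\colon H^0(X,2K_X)\longrightarrow \Sym^nT_b^*B,\qquad \Yuk_X(s)(\xi)=\int_Xs\cdot\rho_X(\xi)^n .
\end{equation*}

\begin{proposition}\label{proposition YUKAWA}
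Let $f\colon X\to Y$ be the fibre over $b$ of a morphism between smooth projective families of $n$-folds over $B$, and assume that $f$ is surjective. Then for any $s\in H^0(X,K_X+f^*K_Y)$ we have
\begin{equation*}
\Yuk_X(s)=\Yuk_Y(\Tr s).
\end{equation*}
\end{proposition}

\begin{proof}
Comparing the tangent sequences of the two families, we get $df(\rho_X(\xi))=f^*\rho_Y(\xi)$ in $H^1(X,f^*T_Y)$. Thus the Jacobian of $f$ sends $\rho_X(\xi)^n$ to $f^*(\rho_Y(\xi)^n)\in H^n(X,-f^*K_Y)$. Let $c$ be a smooth Dolbeault representative of $\rho_Y(\xi)^n$. Integrating over the open set where $f$ is an unramified covering, we obtain
\begin{equation*}
\Yuk_X(s)(\xi)=\int_Xs\cdot f^*c=\int_Y\Tr(s)\cdot c=\Yuk_Y(\Tr s)(\xi).\qedhere
\end{equation*}
\end{proof}

In particular, birational morphisms of families preserve the Yukawa coupling. So in the setting of (\ref{equation SPREAD}) we may identify the bicanonical forms and the couplings of $X$ and $\widetilde{X}$.

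\begin{corollary}\label{corollary RELATION}
Consider a diagram \emph{(\ref{equation SPREAD})} coming from a family of curves with surjective Kodaira--Spencer map. Let $X$ be any fibre of $\mathcal{X}$, and assume that either $X=C^k$ and $G=\fS_k$, or $X=C^{(k)}$ and $G$ is the trivial group. Then any $s\in H^0(\widetilde{X},K_{\widetilde{X}}+f^*K_Y)$ satisfies
\begin{equation}\label{equation RELATION}
N\sum_{\gamma\in G}\gamma^*s=\sum_{\gamma\in G}\gamma^*(f^*\Tr s).
\end{equation}
\end{corollary}

\begin{proof}
The section $Ns-f^*\Tr s$ of $K_{\widetilde{X}}+f^*K_Y$ has zero trace, so it lies in the kernel of $\Yuk_X$. It is then enough to show that $\sum_{\gamma}\gamma^*s'=0$ for any $s'$ in this kernel.

Let $X=C^k$, with projections $p_i$. We have $H^0(X,2K_X)=H^0(C,2K_C)^{\otimes k}$, and $\fS_k$ acts by permuting the factors. If $\zeta=\rho_C(\xi)$, then $\rho_X(\xi)=\sum p_i^*\zeta$. Hence $\Yuk_X(s')(\xi)$ is a fixed non-zero multiple of $\langle s',\zeta^{\otimes k}\rangle$. Since $\zeta$ ranges over the whole of $H^1(C,T_C)=H^0(C,2K_C)^*$, the coupling vanishes exactly when the symmetrization of $s'$ does.

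Let $X=C^{(k)}$. By Proposition \ref{proposition YUKAWA} we have $\Yuk_{C^k}(\sigma^*s')=k!\Yuk_X(s')$. As $\sigma^*s'$ is symmetric, $\Yuk_X$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem SURFACES}]
Suppose that there is a map of degree $N\geq 2$ to a non-ruled surface $Y$, which we take to be minimal. We spread it out as in \S\ref{subsection SPREAD}, we replace $X$ by $\widetilde{X}$, and we set $P=f^*K_Y$. By Proposition \ref{proposition YUKAWA} the trace (\ref{equation TRACE}) is injective, and so
\begin{equation}\label{equation PULLBACK}
H^0(X,K_X+P)=f^*H^0(Y,2K_Y).
\end{equation}

If $\kod(Y)=0$, the right-hand side has dimension at most one. The left-hand side has dimension $p_g(X)$ when $P$ is trivial, and at least $\chi(\cO_X)$ otherwise. Under either assumption both numbers are at least $2$, a contradiction.

So $\kod(Y)\geq 1$. Then $h^2(K_X+P)=h^2(2K_Y)=0$. Moreover $h^1(K_X+P)\geq h^1(2K_Y)$, because $\cO_Y(2K_Y)$ is a summand of $f_*\cO_X(K_X+P)$. By (\ref{equation PULLBACK}) and Riemann--Roch,
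\begin{equation*}
\chi(\cO_X)+\tfrac12P\cdot(K_X+P)\leq\chi(\cO_Y)+K_Y^2.
\end{equation*}
Here $K_X\cdot P\geq P^2=NK_Y^2$, and $K_X\cdot P>0$ since $K_X$ is big and $P$ is nef and numerically non-trivial. Therefore
\begin{equation}\label{equation CHI}
\chi(\cO_X)<\chi(\cO_Y).
\end{equation}
This is impossible if $q(X)=0$, since then $q(Y)=0$ and $p_g(Y)\leq p_g(X)$. In the remaining case, (\ref{equation CHI}) provides a holomorphic $2$-form $\eta\neq 0$ on $Y$. Applying (\ref{equation PULLBACK}) to the sections $\omega\cdot f^*\eta$ with $\omega\in H^0(X,K_X)$, we see that the canonical map of $X$ factors through $f$. Hence it is not birational.
\end{proof}

\begin{remark}\label{remark SURFACES}
Theorem \ref{theorem SURFACES} applies to $C^{(2)}$ for a very general curve of genus $g\geq 4$. Indeed the coupling is injective by the proof of Corollary \ref{corollary RELATION}, the canonical map is birational, and $\chi(\cO)=\binom{g-1}{2}$.

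The coupling is also injective for the product of two independent very general curves of genera at least $2$. So (\ref{equation CHI}) excludes targets of general type with $p_g=0$, whatever the genera. Together with \cite[Lemma 4.1 and Remark 4.2]{BP}, this gives for very general curves the values of $s(C\times D)$ predicted in \cite[Conjecture 1.3]{BP}.
\end{remark}

\section{Square integrable forms and degenerations}\label{section FORMS}

The aim of this section is to produce sections to which (\ref{equation RELATION}) can be applied. We first construct them on a component of a degenerate fibre, and then we lift them to the nearby fibres.

\subsection{Square integrable bicanonical forms}
Let $\eta\neq 0$ be an $m$-canonical form on a smooth projective variety $V$, possibly with poles. For a bicanonical form $s$, the expression $|s|^2/|\eta|^{2/m}$ is a volume density. We define
\begin{equation*}
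\cH(V,\eta):=\left\{s\ \left|\ \int_V\frac{|s|^2}{|\eta|^{2/m}}<\infty\right.\right\}.
\end{equation*}
This vector space does not depend on the birational model.

\begin{lemma}\label{lemma L2}
Let $f\colon V'\to V$ be a generically finite surjective morphism of smooth projective varieties.
\begin{itemize}
\item[(i)] Pullback sends $\cH(V,\eta)$ to $\cH(V',f^*\eta)$, and trace sends $\cH(V',f^*\eta)$ to $\cH(V,\eta)$.
\item[(ii)] If $\eta$ is holomorphic, then $\cH(V',f^*\eta)\subset H^0(V',K_{V'}+f^*K_V)$.
\item[(iii)] Suppose that $\mathrm{div}(\eta)$ has simple normal crossing support. Set $L=K_V-\lfloor\frac1m\mathrm{div}(\eta)\rfloor$, and let $\Delta_\eta$ be the fractional part of $\frac1m\mathrm{div}(\eta)$. Then $L\sim_{\QQ}\Delta_\eta$ and $\cH(V,\eta)=H^0(V,K_V+L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the change of variables formula and the Cauchy--Schwarz inequality. For (ii), let $dx$ and $dy$ be local generators of $K_{V'}$ and $K_V$, and write $s=s_0\,dx\otimes f^*dy$ and $\eta=\eta_0\,dy^{m}$. The density is $|s_0|^2|f^*\eta_0|^{-2/m}|dx|^2$. As $\eta_0$ is locally bounded, the meromorphic function $s_0$ is locally square integrable, hence holomorphic. For (iii), integrability means that $\ord_E(s)>\frac1m\ord_E(\eta)-1$ for every prime divisor $E\subset V$.
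\end{proof}

If $\eta$ is a form on a smooth projective variety $V_0$, we call it \emph{big} when there is a smooth blow-up $V\to V_0$ on which $\mathrm{div}(\eta)$ has simple normal crossing support and $\Delta_\eta$ is big.

\begin{proposition}\label{proposition PENCIL}
Let $Z$ be a smooth projective variety, let $D$ be a smooth projective curve of genus $g_D\geq 2$, and let $\eta\neq 0$ be an $m$-canonical form on $Z\times D$. Let $h$ be a rational function of degree $d$ on $D$. Assume that either
\begin{itemize}
\item[(i)] $Z$ is an abelian variety, $\eta$ is big and $d\leq g_D-1$, or
\item[(ii)] $Z$ is birational to a subvariety with finite stabilizer of an abelian variety, and $d\leq g_D-2$.
\end{itemize}
Then there exists $s\neq 0$ such that both $s$ and $hs$ lie in $\cH(Z\times D,\eta)$.
\end{proposition}

\begin{proof}
Let $V\to Z\times D$ be a blow-up as in Lemma \ref{lemma L2}(iii), with $\Delta_\eta$ big in case (i). Let $\pi\colon V\to D$ be the projection, with general fibre $\Phi$, and set $\mathcal{E}=\pi_*\cO_V(K_{V/D}+L)$. Then
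\begin{equation*}
\cH(Z\times D,\eta)=H^0(D,\omega_D\otimes\mathcal{E}).
\end{equation*}
The rank $r$ of $\mathcal{E}$ is positive by Proposition \ref{proposition ADJOINT}(ii) applied to $\Phi$, and $\deg\mathcal{E}\geq 0$ by Proposition \ref{proposition ADJOINT}(i).

In case (i) the degree is strictly positive. Indeed, for $\ell\gg 0$ the class $L-\frac1\ell\Phi$ is the sum of an ample class and a klt boundary. Let $e\colon D'\to D$ be a connected \'etale covering of degree $\ell$, and let $\Phi'$ be the fibre of $V\times_DD'$ over a point $y\in D'$. Then $e^*L-\Phi'$ is numerically the pullback of $L-\frac1\ell\Phi$. So it is again the sum of an ample class and a klt boundary, and hence it is $\QQ$-linearly equivalent to a klt boundary. Thus $e^*\mathcal{E}(-y)$ is nef, which gives $\ell\deg\mathcal{E}\geq r$.

Let $\Sigma$ be the polar divisor of $h$. In both cases we conclude that
\begin{equation*}
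\chi\left(\omega_D\otimes\mathcal{E}(-\Sigma)\right)=\deg\mathcal{E}+r(g_D-1-d)>0.
\end{equation*}
Any non-zero section $s$ of $\omega_D\otimes\mathcal{E}$ vanishing along $\Sigma$ has the required property.
\end{proof}

\subsection{Reduction of forms}\label{subsection REDUCTION}
Let $(T,0)$ be a smooth pointed curve with local parameter $t$; we shrink $T$ around $0$ whenever needed. Let $K$ be the function field of a projective family over $T$ whose general fibre $X_t$ is a smooth variety of dimension $n$. Forms on $K$ are always understood to be relative to $T$.

By a \emph{component} of $K$ we mean the valuation $u$ defined by an irreducible component of the central fibre of some normal model. We denote by $X_u$ a smooth projective model of its residue field. The restriction of a component to a subfield $F\supset\CC(T)$ of finite index is again a component, up to normalization, and so are its extensions to a finite extension of $K$.

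We say that $u$ is \emph{reduced} if $u(t)=1$. Then the valuation ring is a local ring of a smooth $T$-scheme, so its module of relative differentials is free of rank $n$. Hence any $1$-form or pluricanonical form $s$ on $K$ has an order $\ord_u(s)$. If the order is non-negative, $s$ has a \emph{reduction} $s|_u$, which is a form of the same type on $X_u$.

Any finite set of components appears on a common model. By semistable reduction \cite{KKMS}, after a finite base change all their extensions appear in the central fibre of a semistable model, and so they are reduced. Under a further base change, a reduced component has a unique extension, which is reduced and has the same residue field.

Let $w$ be a component of $F$ all of whose extensions $u$ to $K$ are reduced. Then the integral closure in $K$ of the valuation ring of $w$ is finite \'etale over it. It follows that orders and reductions commute with pullback. Moreover, if $\ord_u(s)\geq 0$ for all $u$ over $w$, then $\ord_w(\Tr s)\geq 0$ and
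\begin{equation}\label{equation REDUCTION}
(\Tr s)|_w=\sum_{u\text{ over }w}\Tr_{u/w}(s|_u),
\end{equation}
where $\Tr_{u/w}$ is the trace of the extension of residue fields.

Given an $m$-canonical form $\eta\neq 0$ on $K$ and a reduced component $u$, we set
\begin{equation*}
\lambda(u):=\tfrac1m\ord_u(\eta),\qquad \eta_u:=\left(t^{-m\lambda(u)}\eta\right)\big|_u\neq 0.
\end{equation*}
A base change modifies $\eta_u$ only by a constant factor.

\begin{proposition}\label{proposition LIFTING}
Let $\cU$ be a finite set of reduced components of $K$. After a finite base change, the numbers $\lambda(u)$ with $u\in\cU$ are integers, and the following holds. For any $u\in\cU$ and any $a\in\cH(X_u,\eta_u)$, there is a bicanonical form $s$ on $K$ such that
\begin{itemize}
\item[(i)] $s|_{X_t}\in\cH(X_t,\eta|_{X_t})$ for general $t\in T$;
\item[(ii)] $\ord_u(s)\geq\lambda(u)$ and $(t^{-\lambda(u)}s)|_u=a$;
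\item[(iii)] $\ord_{u'}(s)>\lambda(u')$ for every $u'\in\cU$ different from $u$.
\end{itemize}
\end{proposition}

\begin{proof}
Adjoining an $m$-th root of a function, we get a finite extension $K'$ of $K$ carrying an $n$-form $\tau$ with $\tau^m=\eta$. After a base change, $K'$ is the function field of a projective semistable family $\pi\colon\mathcal{W}\to T$, whose central fibre $W_0$ contains all the extensions of the members of $\cU$. The order of $\tau$ along an extension of $u\in\cU$ is $\lambda(u)$, which is therefore an integer.

Let $W\subset W_0$ be a component lying over $u$, and let $\tau_W$ be the reduction of $t^{-\lambda(u)}\tau$ on $W$. Then $\tau_W^m$ is the pullback of $\eta_u$. So the $n$-form $a/\tau_W$ is square integrable on $W$, and hence holomorphic. Extending it by zero on the other components, we obtain a section of the dualizing sheaf of $W_0$. Since $R^1\pi_*\omega_{\mathcal{W}/T}$ is torsion free by \cite[Theorem 2.1]{Ko}, this section lifts to some $\omega\in H^0(\mathcal{W},\omega_{\mathcal{W}/T})$.

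We set
\begin{equation*}
s:=\frac{1}{\deg(W/X_u)}\Tr_{K'/K}(\tau\omega).
\end{equation*}
On a general fibre of $\pi$ the density $|\tau\omega|^2/|\eta|^{2/m}=|\omega|^2$ is integrable, so (i) follows from Lemma \ref{lemma L2}(i). The form $t^{-\lambda(u)}\tau\omega$ reduces to $a$ on $W$, whereas $\omega$ vanishes along every other component of $W_0$. Thus (ii) and (iii) follow from (\ref{equation REDUCTION}) applied to $K'/K$.
\end{proof}

Finally, we show that a subfield of general type provides forms with big reductions.

\begin{lemma}\label{lemma BIG}
Let $F\subset K$ be a subfield of finite index, which is the function field of a family $Y_t$ of varieties of general type over $T$. Let $v_1,\dots,v_l$ be reduced components of $K$, with given models $X_{v_i}$. Then there is a pluricanonical form $\eta\neq 0$ on $F$, holomorphic on the general $Y_t$, such that every $\eta_{v_i}$ is big.
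\end{lemma}

\begin{proof}
For each $i$, choose $n$ functions in $F$ which are units at $v_i$ and have algebraically independent reductions. As a pluricanonical map of the generic fibre is birational, they can be written as $\eta_{i1}/\eta_{i0},\dots,\eta_{in}/\eta_{i0}$, where the $\eta_{ij}$ are $m_i$-canonical forms holomorphic on the general $Y_t$, and $m_i\geq 2$. We take
\begin{equation*}
\eta:=\prod_{i=1}^l\left(c_{i0}\eta_{i0}+\dots+c_{in}\eta_{in}\right)
\end{equation*}
with general constants $c_{ij}$, so that $m=\sum m_i$.

Fix an index $i$. The leading term at $v_i$ of each factor is a general member of a linear system of forms on $X_{v_i}$. Choose a smooth blow-up on which the moving parts of these $l$ systems are base point free, and the union of their fixed parts has simple normal crossings. By Bertini's theorem $\mathrm{div}(\eta_{v_i})$ has simple normal crossing support, and its moving components have multiplicity one. Hence they appear in the fractional part of $\frac1m\mathrm{div}(\eta_{v_i})$. The moving part of the $i$-th system defines a generically finite map, so it is big.
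\end{proof}

\section{Proof of Theorems \ref{theorem MAIN} and \ref{theorem KODAIRA}}\label{section PROOF}

The main step is to show that the target is irregular. Once this is known, the classification will follow from Lemma \ref{lemma GAUSS}.

\begin{proposition}\label{proposition IRREGULAR}
Let $C$ be a very general curve of genus $g$, and let $f\colon X\dashrightarrow Y$ be a dominant rational map of finite degree $N$. Assume that we are in one of the following cases:
\begin{itemize}
\item[(a)] $X=C^k$, $g\geq k+3$ and $Y$ is of general type;
\item[(b)] $X=C^k$, $g\geq 2k+4$ and $\kod(Y)\geq 0$;
\item[(c)] $X=C^{(k)}$, $g\geq k+6$ and $\kod(Y)\geq 0$.
\end{itemize}
Then $q(Y)>0$.
\end{proposition}

\begin{proof}
The assertion is clear for $k=1$, so let $k\geq 2$. We set $G=\fS_k$ in cases (a) and (b), and we let $G$ be trivial in case (c). We spread $f$ out to a diagram (\ref{equation SPREAD}) over a base $B$ dominating $\mathcal{M}_g$. It suffices to show that one fibre of $\mathcal{Y}\to B$ is irregular.

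\smallskip
We first choose a curve $D$, some further smooth curves $C_i$, and a variety $Z$ of dimension $k-1$:
\begin{itemize}
\item[(a)] $D$ is a general curve of genus $4$, the curves $C_1,\dots,C_{k-1}$ have genus $1$, and $Z=C_1\times\dots\times C_{k-1}$;
\item[(b)] $D$ is a general plane quintic, the curves $C_1,\dots,C_{k-1}$ have genus $2$, and $Z=C_1\times\dots\times C_{k-1}$;
\item[(c)] $D$ is a general plane quintic, $C_1$ has genus $k$, and $Z=C_1^{(k-1)}$.
\end{itemize}
In case (a) the curve $D$ has type $(3,3)$ in $\mathbb{P}^1\times\mathbb{P}^1$, so $\CC(D)$ is generated by two functions of degree $3=g_D-1$. In cases (b) and (c) it is generated by the projections from two points of $D$, which have degree $4=g_D-2$. In these two cases $Z$ is birational to a subvariety of its Albanese variety with finite stabilizer.

We also require that $\mathrm{Hom}(J(C_i),J(D))=0$ for all $i$. As $D$ has no non-trivial automorphisms, it follows that
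\begin{equation}\label{equation UNIQUE}
\text{the projection is the only dominant rational map } Z\times D\dashrightarrow D.
\end{equation}

The genera of $D$ and of the $C_i$ add up to $k+3$, $2k+4$ and $k+6$, respectively. We attach the $C_i$ to distinct points of $D$, together with one more curve if $g$ is larger, and we get a stable curve $C_0$ of compact type and genus $g$. Since $B$ dominates $\mathcal{M}_g$, there are a pointed curve $(T,0)$ and a map $T\setminus\{0\}\to B$ such that the induced family of curves extends to a stable family $\mathcal{C}\to T$ with central fibre $C_0$. Let $F\subset K$ be the function fields of the pullbacks of $\mathcal{Y}$ and $\mathcal{X}$ to $T\setminus\{0\}$.

The relative $k$-th power and symmetric product of the smooth locus of $\mathcal{C}\to T$ are smooth over $T$. Therefore $K$ has a reduced component $v$ with $X_v=Z\times D$. The group $G$ acts freely on the orbit $Gv$, because in cases (a) and (b) the $k$ factors are distinct components of $C_0$. Let $\cU$ be the finite set of components of $K$ having the same restriction to $F$ as some element of $Gv$. After a base change, all of them are reduced.

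We fix an $m$-canonical form $\eta\neq 0$ on $F$, holomorphic on the general $Y_t$. In case (a) we use Lemma \ref{lemma BIG} to make $\eta_u$ big for all $u\in Gv$. Then we perform the base change of Proposition \ref{proposition LIFTING}. We note that $\lambda(u)$ depends only on the restriction of $u$ to $F$. Replacing $v$ by a translate, we may assume that
\begin{equation}\label{equation MINIMAL}
\lambda:=\lambda(v)\leq\lambda(u)\qquad\text{for all }u\in\cU.
\end{equation}
Let $w$ be the restriction of $v$ to $F$, and let $Y_w$ be a smooth projective model of its residue field. For any $u$ over $w$ we have a generically finite map $f_u\colon X_u\dashrightarrow Y_w$, and $\eta_u=f_u^*\eta_w$.

\begin{claim}\label{claim SHEETS}
Every component $u$ lying over $w$ belongs to $Gv$, and
\begin{equation*}
\cH(X_u,\eta_u)=f_u^*\cH(Y_w,\eta_w).
\end{equation*}
\end{claim}

\begin{proof}
Let $S\subset G$ be the set of elements $\gamma$ such that $\gamma v$ lies over $w$. Each $\gamma\in S$ induces an isomorphism $X_v\to X_{\gamma v}$. For a bicanonical form $\beta$ on $Y_w$, we define a form on $X_v$ by
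\begin{equation*}
\Lambda(\beta):=\sum_{\gamma\in S}\gamma^*f_{\gamma v}^*\beta.
\end{equation*}

Let $u$ lie over $w$, let $a\in\cH(X_u,\eta_u)$, and let $s$ be the lifting given by Proposition \ref{proposition LIFTING}. By Lemma \ref{lemma L2}(ii) and Corollary \ref{corollary RELATION}, the relation (\ref{equation RELATION}) holds on the general fibre, and hence on $K$. We multiply it by $t^{-\lambda}$ and we reduce it at $v$.

By (\ref{equation MINIMAL}), the form $t^{-\lambda}s$ reduces to $a$ at $u$, and to zero at all the other members of $\cU$. So the left-hand side reduces to $Na$ if $u=v$, and to zero if $u\notin Gv$. By (\ref{equation REDUCTION}), the form $t^{-\lambda}\Tr s$ reduces to $\Tr_{u/w}(a)$ at $w$, and to zero at the restriction of $\gamma v$ for $\gamma\notin S$. Thus
\begin{equation}\label{equation LAMBDA}
\Lambda\left(\Tr_{u/w}(a)\right)=
\begin{cases}
Na&\text{if }u=v,\\
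0&\text{if }u\notin Gv.
\end{cases}
\end{equation}

The first line shows that $\Tr_{v/w}$ is injective on $\cH(X_v,\eta_v)$. For $a$ in this space, the form $(\deg f_v)\,a-f_v^*\Tr_{v/w}(a)$ lies in it as well by Lemma \ref{lemma L2}(i), and it has zero trace. Hence it vanishes, so that $\cH(X_v,\eta_v)=f_v^*\cH(Y_w,\eta_w)$.

By Proposition \ref{proposition PENCIL} this space is non-zero. Take $\beta\neq 0$ in $\cH(Y_w,\eta_w)$. The first line of (\ref{equation LAMBDA}) with $a=f_v^*\beta$ gives $\Lambda(\beta)\neq 0$. If some $u\notin Gv$ were lying over $w$, the second line with $a=f_u^*\beta$ would give $\Lambda(\beta)=0$. So all the components over $w$ belong to $Gv$. Each of them satisfies (\ref{equation MINIMAL}), and therefore it can play the role of $v$.
\end{proof}

By the claim, for any $u$ over $w$ the variety $X_u$ is a copy of $Z\times D$. Let $p_u\colon X_u\to D$ be the projection.

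\begin{claim}\label{claim PROJECTION}
There is a dominant rational map $\psi\colon Y_w\dashrightarrow D$ such that $p_u=\psi\circ f_u$ for every $u$ over $w$.
\end{claim}

\begin{proof}
Let $h$ be one of the two generators of $\CC(D)$ chosen above. By Proposition \ref{proposition PENCIL}, the function $p_u^*h$ is the ratio of two elements of $\cH(X_u,\eta_u)$. By Claim \ref{claim SHEETS} it comes from $Y_w$. Hence $p_u=\psi_u\circ f_u$ for some dominant map $\psi_u\colon Y_w\dashrightarrow D$. By (\ref{equation UNIQUE}) we have $\psi_u\circ f_v=p_v=\psi_v\circ f_v$, and so $\psi_u=\psi_v$.
\end{proof}

Now let $\alpha_D\neq 0$ be a holomorphic $1$-form on $D$. We extend it by zero to $C_0$, and we lift it to a section $\alpha$ of $\omega_{\mathcal{C}/T}$. The sum of the pullbacks of $\alpha$ from the $k$ factors defines a $1$-form $\alpha_X$ on $K$, holomorphic on the general fibre. For any $u$ over $w$ we have $\alpha_X|_u=p_u^*\alpha_D=f_u^*\psi^*\alpha_D$. Thus (\ref{equation REDUCTION}) yields
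\begin{equation*}
(\Tr\alpha_X)|_w=\sum_{u\text{ over }w}(\deg f_u)\,\psi^*\alpha_D=N\psi^*\alpha_D\neq 0.
\end{equation*}
Therefore $\Tr\alpha_X$ is a non-zero holomorphic $1$-form on the general $Y_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem MAIN} and of Theorem \ref{theorem KODAIRA}\emph{(i)}]
Let $f\colon C^k\dashrightarrow Y$ be a map as in either statement, with $Y$ smooth and projective.

We first assume that $\dim Y=k$. We prove by induction on $k$ that $\sigma\colon C^k\to C^{(k)}$ factors through $f$. By Galois theory, this means that $f$ is birationally the quotient by a subgroup of $\fS_k$.

By Proposition \ref{proposition IRREGULAR}, $\Alb(Y)$ is a non-zero quotient of $J^k$. As $J$ is simple, $\Alb(Y)$ surjects onto $J$. So some non-constant map $x\mapsto\sum m_ix_i$ from $C^k$ to $J$ factors through $f$. We reorder the factors so that $m_i\neq 0$ exactly for $i\leq j$, and we write the points of $C^k$ as $(x,y)\in C^j\times C^{k-j}$. By Lemma \ref{lemma GAUSS}(i), after blowing up $Y$ there is a morphism $\varphi\colon Y\to C^{(j)}$ with
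\begin{equation*}
\varphi(f(x,y))=\sigma(x).
\end{equation*}
If $j=k$ we are done; this covers the case $k=1$.

Suppose that $j<k$. For general $x\in C^j$, the map $f(x,\cdot)$ sends $C^{k-j}$ with finite degree onto a connected component $Y_x$ of the smooth fibre $\varphi^{-1}(\sigma(x))$. Restricting pluricanonical forms, we see that $Y_x$ is of general type if $Y$ is, and that $\kod(Y_x)\geq 0$ in any case. By induction there is $\varphi_x\colon Y_x\dashrightarrow C^{(k-j)}$ such that $\varphi_x(f(x,y))=\sigma(y)$.

Let $(x,y)$ and $(x',y')$ lie in a general fibre of $f$. Then $\sigma(x)=\sigma(x')$ and $Y_x=Y_{x'}$. The map $\varphi_x\circ f(x',\cdot)\colon C^{k-j}\dashrightarrow C^{(k-j)}$ is dominant, so it equals $\sigma$ by Lemma \ref{lemma GAUSS}(ii). Hence $\sigma(y')=\sigma(y)$. Thus the general fibre of $f$ is contained in an $\fS_k$-orbit, and the induction is complete.

\smallskip
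We now assume that $\dim Y=j<k$. Since $df$ has rank $j$ at a general point, we can reorder the factors so that $f(\cdot,y)\colon C^j\dashrightarrow Y$ is dominant for general $y\in C^{k-j}$. The first part of the proof, applied to one such $y$, gives a generically finite dominant map $\varphi\colon Y\dashrightarrow C^{(j)}$. By Lemma \ref{lemma GAUSS}(ii) we have $\varphi(f(x,y))=\sigma(x)$ for general $(x,y)$. As $\varphi$ is generically finite, $f(x,y)$ does not depend on $y$. So $f$ factors through the projection on $C^j$, and it is standard by the first part.
\end{proof}

Corollary \ref{corollary MAIN} follows at once, because the elements of the Iitaka--Severi set correspond to subfields of the function field.

\begin{proof}[Proof of Theorem \ref{theorem KODAIRA}\emph{(ii)}]
Let $f\colon C^{(k)}\dashrightarrow Y$ be dominant, and let $j=\dim Y$. As above, for a general effective divisor $E$ of degree $k-j$, the restriction of $f$ to $E+C^{(j)}$ is dominant. Hence $q(Y)>0$ by Proposition \ref{proposition IRREGULAR}. Since $J$ is simple, the surjection $J\to\Alb(Y)$ is an isogeny.

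A translation preserving $W_k\subset J$ preserves the theta divisor $W_{g-1}$, so it is trivial. Therefore the isogeny is generically injective on $W_k$. It follows that the composition $C^{(k)}\dashrightarrow Y\to\Alb(Y)$ is birational onto its image, and so $f$ is birational.
\end{proof}

\begin{remark}\label{remark THETA}
Let $g=k+1\geq 3$. Then $C^{(k)}$ is birational to a symmetric theta divisor $\Theta$, which has canonical singularities and ample canonical bundle. For very general $C$, the fixed points of $-1$ on $\Theta$ are finitely many smooth points, at which the involution acts as $-\mathrm{id}$ on the tangent space. So $\Theta/\pm 1$ has canonical singularities as well, and it is of general type. Thus $s(C^{(k)})\geq 2$, and the map $C^k\to\Theta/\pm1$ is not standard.
\end{remark}

\begin{remark}\label{remark GAP}
When $g=k+2$ and $Y$ is of general type, the curve $D$ in the proof of Proposition \ref{proposition IRREGULAR} has to be taken of genus $3$. Claim \ref{claim SHEETS} still holds. However, $\CC(D)$ is not generated by functions of degree $g_D-1=2$, so our proof of Claim \ref{claim PROJECTION} does not apply.
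\end{remark}

\begin{remark}
The non-vanishing conjecture states that a non-uniruled variety has non-negative Kodaira dimension. It is known in dimension at most three, and a proof in every dimension is announced in \cite{O}; we have not used it. Granting it, Theorem \ref{theorem KODAIRA} holds for all non-uniruled targets. Since the base of the maximal rationally connected fibration is not uniruled \cite{GHS}, every non-birational dominant rational map from $C^{(k)}$ then has rationally connected target when $g\geq k+6$.
\end{remark}

\end{document}
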